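# Accelerating Douglas–Rachford splitting by inertia alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the inertial parameters can achieve in the inertial Douglas–Rachford algorithm for finding a zero of the sum of two maximally monotone operators. We first show that nonnegative inertia never improves the worst-case residual. For every number $N$ of iterations, the classical method, whose rate is $N^{-1/2}$, is exactly optimal among all choices of nonnegative inertial parameters and real relaxation parameters. We then show that inertia which changes sign does accelerate. We construct a bounded random sequence of inertial parameters, independent of the problem, for which the unrelaxed algorithm converges weakly and reaches a root-mean-square residual of order $N^{-1+o(1)}$. The exponent is optimal, and no anchor, correction term or change of step size is used. The result holds for every firmly nonexpansive operator, so it also covers the inertial proximal point algorithm and a primal-dual algorithm for inclusions with linearly composed and parallel-sum type operators.

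## 1 Introduction and preliminaries

Splitting algorithms approach a zero of a sum of maximally monotone operators while using each operator only through its resolvent. The basic example is the Douglas–Rachford algorithm [17], which is a proximal point method [10]. Its fixed-point residual decreases like $N^{-1/2}$ after $N$ iterations, and this order is attained [13].

A widely used attempt to speed up such methods is *inertia*, introduced for monotone operators by Alvarez and Attouch [2]. For maximally monotone operators $A,B$ on a real Hilbert space $\mathcal H$ and $\gamma>0$, Boţ, Csetnek and Hendrich [6] proposed the scheme
$$
(\forall n\ge1)\quad\left\{\begin{array}{l}
w_n=x_n+\alpha_n(x_n-x_{n-1})\\
y_n=J_{\gamma B}w_n,\qquad z_n=J_{\gamma A}(2y_n-w_n)\\
x_{n+1}=w_n+\lambda_n(z_n-y_n).
\end{array}\right.\tag{1}
$$
They proved weak convergence for nondecreasing $\alpha_n\in[0,\alpha]$, $\alpha<1$, and suitable $\lambda_n$, and they observed numerical gains. With the firmly nonexpansive operator $T=\frac12(\mathrm{Id}+R_{\gamma A}R_{\gamma B})$ and $G=\mathrm{Id}-T$, the scheme becomes the inertial Krasnosel'skiĭ–Mann iteration
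$$
w_n=x_n+\alpha_n(x_n-x_{n-1}),\qquad x_{n+1}=w_n-\lambda_nGw_n .\tag{2}
$$

The question behind (2) is whether some choice of $(\alpha_n)$ improves the rate. To our knowledge, the residual estimates available for general $T$ are all of order $N^{-1/2}$, see for instance [18]. The optimal order $N^{-1}$ [19] has been reached by changing the scheme, using:

- an anchor point [22, 16];
- a correction term [14, 7, 5];
- two different extrapolations, one with unbounded coefficients [25].

Other fast inertial methods need growing proximal parameters [3] or a quadratic term [20]. In the negative direction, Poon and Liang [21] observed that inertia can fail when the iterates spiral. Lower bounds are known for iterations without inertia [9] and for stationary multistep methods [12]. These results do not cover varying inertial parameters.

The first aim of this paper is to answer the question for $\alpha_n\ge0$. The answer is negative, with the exact constant (Theorem 4). It remains negative for adaptive, random and unbounded parameters.

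The second and main aim is to show that the answer becomes positive when $\alpha_n$ may change sign. Even for $\lambda_n\equiv1$, that is, for
$$
x_{n+1}=T\big(x_n+\alpha_n(x_n-x_{n-1})\big),\tag{3}
$$
a random choice of $(\alpha_n)$ gives the rate $N^{-1+o(1)}$ for every firmly nonexpansive $T$ (Theorem 9). The difficulty is that (3) cannot store an anchor, since each new point is an image under $T$ and only the last two points are kept.

Accelerating an unchanged algorithm through its parameters is in the spirit of the silver step sizes for gradient descent [1]. Negative momentum has been used to stabilize gradient methods for games [11, 23]. Our comparison of the iterates with arbitrary orbits of $T$ is modeled on the theory of nonlinear semigroups [15]. The result concerns worst-case orders. Its constants are very large, and we make no claim about practical performance.

Section 2 contains the lower bounds and Section 3 the accelerated algorithm. Section 4 transfers the result to primal-dual systems. We first fix the notation and collect three lemmas.

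We write $J_A=(\mathrm{Id}+A)^{-1}$ and $R_A=2J_A-\mathrm{Id}$, and refer to [4] for standard notions. Throughout, $T:\mathcal H\to\mathcal H$ is firmly nonexpansive with $\operatorname{Fix}T\ne\varnothing$, and $G=\mathrm{Id}-T$. We always take $\alpha_1=0$, so we may assume $x_0=x_1$. We set
$$
d_0=\operatorname{dist}(x_1,\operatorname{Fix}T),\qquad \mathcal D(a,b)=\langle Ga-Gb,a-b\rangle .
$$
The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, which may change from line to line.

**Lemma 1.** For all $a,b\in\mathcal H$ and $t\in[0,1]$:

(i) $\|Ga-Gb\|^2\le\mathcal D(a,b)$ and $\|Ta-Tb\|^2\le\|a-b\|^2-\mathcal D(a,b)$;

(ii) $\|G(a-tGa)\|\le\|Ga\|$. In particular, residuals do not increase along orbits of $T$.

**Proof.** The first inequality says that $G$ is firmly nonexpansive, and the second follows by expanding the square. For (ii), the operator $S=\mathrm{Id}-tG$ is nonexpansive, so $\|Sa-S^2a\|\le\|a-Sa\|$. ∎

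**Lemma 2** (see [4, Corollaries 4.18 and 25.5], [24] and [6, Section 2])**.** If $w_n\rightharpoonup w$ and $Gw_n\to0$, then $w\in\operatorname{Fix}T$. If, in addition, $T=\frac12(\mathrm{Id}+R_{\gamma A}R_{\gamma B})$, then $J_{\gamma B}w_n\rightharpoonup J_{\gamma B}w\in\operatorname{zer}(A+B)$.

The last lemma is a discrete form of an estimate for contraction semigroups going back to Brezis [8].

**Lemma 3.** If $\|z-T^jz\|\le\varrho$ for $j=1,\dots,k$, then there is $z'$ with $\|z-z'\|\le2\varrho$ and $\|Gz'\|\le2\varrho/k$.

**Proof.** Let $z'$ be the fixed point of the contraction $x\mapsto(z+kTx)/(k+1)$, so that $z-z'=kGz'$. From $\|T^jz-Tz'\|\le\|T^{j-1}z-z'\|$ we get
$$
\|T^jz-z'\|^2+2\langle Gz',T^jz-z'\rangle\le\|T^{j-1}z-z'\|^2 .
$$
Summing over $j=1,\dots,k$ gives
$$
\|z-z'\|^2\ge\frac2k\sum_{j=1}^k\langle z-z',T^jz-z'\rangle\ge2\|z-z'\|\big(\|z-z'\|-\varrho\big).
$$
Hence $\|z-z'\|\le2\varrho$. ∎

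## 2 Inertial parameters which do not accelerate

In this section $\mathcal H=\mathbb R^2\cong\mathbb C$, and $B$ and $A$ are the normal cone operators of the lines $\mathbb R$ and $e^{i\psi}\mathbb R$, where $0<\psi\le\pi/3$. Then $R_{\gamma A}R_{\gamma B}$ is multiplication by $e^{2i\psi}$. Thus
$$
Tx=\cos\psi\,e^{i\psi}x,\qquad Gx=-i\sin\psi\,e^{i\psi}x,\qquad\operatorname{Fix}T=\{0\}.
$$

**Theorem 4.** Let $\alpha_n\ge0$ and $\lambda_n\in\mathbb R$ be arbitrary. Then the sequences generated by (1) have the following properties:

(i) $\min\{|x_n|,|w_n|\}\ge(\cos\psi)^{n-1}d_0$ for all $n\ge1$, with equality if $\alpha_n\equiv0$ and $\lambda_n\equiv1$;

(ii) if $N\ge2$ and $\sin^2\psi=1/N$, then
$$
\|Gx_N\|^2\ge\frac1N\Big(1-\frac1N\Big)^{N-1}d_0^2\ge\frac{d_0^2}{eN}.\tag{4}
$$

**Proof.** Let $c=\cos\psi\ge\frac12$ and consider the real bilinear form $q(a,b)=\operatorname{Re}(e^{-i\psi}a\bar b)$. It satisfies
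$$
q(a,a)=c|a|^2,\qquad|q(a,b)|\le|a||b|,\qquad q(Ga,a)=0 .
$$
Put $v_n=x_n-x_{n-1}$. We show by induction that $q(v_n,x_n)\ge0$, which holds for $n=1$. Assume it for some $n$, and write $d=\alpha_nv_n$ and $h=-\lambda_nGw_n$. Since $\alpha_n\ge0$,
$$
q(d,w_n)=\alpha_nq(v_n,x_n)+c|d|^2\ge c|d|^2 .
$$
As $x_{n+1}=w_n+h$, $v_{n+1}=d+h$ and $q(h,w_n)=0$, we obtain
$$
q(v_{n+1},x_{n+1})\ge c|d|^2-|d||h|+c|h|^2\ge0 .
$$
This completes the induction.

Now let $a\ge0$ and $w'=x_{n+1}+av_{n+1}=w_n+(1+a)h+ad$. Then
$$
|w'||w_n|\ge q(w',w_n)=c|w_n|^2+a\,q(d,w_n)\ge c|w_n|^2,
$$
so $|w'|\ge c|w_n|$. The choices $a=0$ and $a=\alpha_{n+1}$ give (i). Statement (ii) follows from $|Gx|=\sin\psi\,|x|$. ∎

**Remark 5.** Gu and Yang [13] proved that the method with $\alpha_n\equiv0$ and $\lambda_n\equiv1$ satisfies $\|Gx_N\|^2\le\frac1N(1-\frac1N)^{N-1}d_0^2$ for every firmly nonexpansive $T$. By (4), the classical Douglas–Rachford algorithm is therefore *exactly minimax optimal*, for each $N\ge2$, among all schemes (1) with $\alpha_n\ge0$. The example does not depend on the parameters. Hence the conclusion includes Nesterov-type sequences, alternated inertia, restarts, line searches and random rules.

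Negative parameters do not change the order either, as long as their moduli stay away from $1$.

**Proposition 6.** There is an absolute constant $\kappa_0>0$ with the following property. For $\varepsilon\in(0,1]$ and $N\ge1$ there is an angle $\psi$ such that all parameters with $|\alpha_n|\le1-\varepsilon$ and $0\le\lambda_n\le2$ give
$$
\|Gx_N\|\ge\kappa_0\varepsilon^2d_0/\sqrt N .
$$

**Proof.** Let $x_1\ne0$ and $\psi=\kappa\varepsilon^2/\sqrt N$, with a small absolute constant $\kappa$. Put $\rho_n=(x_n-x_{n-1})/x_n$ and $\beta_n=i\lambda_n\sin\psi\,e^{i\psi}$. Then $|\beta_n|\le2\psi$ and $|\operatorname{Re}\beta_n|\le2\psi^2$. We have $x_{n+1}=(1+\beta_n)(1+\alpha_n\rho_n)x_n$. As long as $|\rho_n|\le\frac12$, it follows that $x_{n+1}\neq0$ and
$$
\rho_{n+1}=\beta_n+\alpha_n\rho_n+O(\psi^2+|\rho_n|^2).
$$
Starting from $\rho_1=0$, induction gives $|\rho_n|\le4\psi/\varepsilon$ when $\kappa$ is small. Taking real parts,
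$$
|\operatorname{Re}\rho_{n+1}|\le(1-\varepsilon)|\operatorname{Re}\rho_n|+C\psi^2/\varepsilon^2 .
$$
Thus $|\operatorname{Re}\rho_n|\le C\psi^2/\varepsilon^3\le C\kappa^2/N$, and $|x_{n+1}|\ge(1-C\kappa^2/N)|x_n|$. For small $\kappa$ this yields $|x_N|\ge|x_1|/2$. ∎

**Remark 7.** If both negative inertia and $\lambda_n=0$ are allowed, acceleration is easy. A step with $(\alpha_n,\lambda_n)=(-1,0)$ exchanges the last two iterates. Alternating such steps with steps having $(\alpha_n,\lambda_n)=(-\frac k{k+1},2)$, $k=0,1,\dots$, keeps $x_1$ in memory and reproduces the Halpern iteration of [16]. This device is not available in (3).

## 3 An accelerated inertial Douglas–Rachford splitting algorithm

We first treat iteration (3) for a general firmly nonexpansive operator and then specialize to (1).

It is convenient to describe (3) through the line joining the last two iterates. By a *line* we mean an affine map $X:\mathbb R\to\mathcal H$, $X(t)=X(0)+tu$, and we call $u$ its *slope*. A *move* from a node $s'\in\mathbb R$ to a node $s\ne s'$ replaces $X$ by
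$$
\widetilde X(t)=X(t)-\frac{t-s'}{s-s'}\,GX(s).\tag{5}
$$
Thus $\widetilde X(s')=X(s')$ and $\widetilde X(s)=TX(s)$. Suppose that $x_{n-1}=X(s'')$ and $x_n=X(s')$, with $s''\ne s'$. The choice
$$
\alpha_n=\frac{s-s'}{s'-s''}
$$
gives $w_n=X(s)$, $x_n=\widetilde X(s')$ and $x_{n+1}=\widetilde X(s)$. A list of nodes therefore encodes a list of inertial parameters, and this list does not depend on $T$.

In the following construction, $P$ is the absolute constant from Lemma 10 below.

**Algorithm 8.**

(a) A *block* starts at the node $9$. It visits the nodes $(0,9)$ $P$ times and then the nodes $(8,0,3,9)$ four times.

(b) A *round of length* $l\ge0$ starts from the current iterate $x$. It makes one step with $\alpha_n=0$, which gives the line $X^0$ with $X^0(0)=x$ and $X^0(9)=Tx$. It then performs $l$ blocks, which give lines $X^1,\dots,X^l$. It ends with a move to the node $38/5$, so its result is $TX^l(38/5)$.

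(c) For integers $\Lambda\ge2$ and $p\ge1$ put
$$
K_p=\sum_{i=2}^p\Lambda^i,\qquad H_p=\sum_{l=0}^{K_p}\frac1{l+1}.
$$
A *stage* with parameters $(p,M)$ draws $I$ uniformly from $\{0,\dots,M-1\}$. It performs $I$ rounds, each having length $l\in\{0,\dots,K_p\}$ with probability $1/((l+1)H_p)$. It then performs one round of length $K_p$.

(d) For an *epoch* of $N$ steps, choose $\nu=2^h$ with $\nu\le\sqrt{\ln N}<2\nu$, and put
$$
\Lambda=\left\lfloor\Big(\frac N{(4P+32)h}\Big)^{1/(\nu+1)}\right\rfloor .
$$
For $j=1,\dots,h$ the epoch performs a stage with parameters $p_j=\nu+1-2^j$ and $M_j=\Lambda^{2^j}$. It fills the remaining steps with $\alpha_n=0$. For the finitely many $N$ for which $h\ge1$ or $\Lambda\ge2$ fails, all its steps have $\alpha_n=0$.

(e) Set $\alpha_1=\alpha_2=\alpha_3=0$. For each $j\ge2$, let the steps $n=2^j,\dots,2^{j+1}-1$ form an epoch. All random draws are independent.

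Since $K_p+1\le2\Lambda^p$, stage $j$ takes at most $(4P+32)M_j\Lambda^{p_j}=(4P+32)\Lambda^{\nu+1}$ steps. Hence the stages fit into the epoch. All parameters belong to the set
$$
\Big\{-\tfrac32,\,-1,\,-\tfrac38,\,-\tfrac7{30},\,-\tfrac16,\,-\tfrac7{45},\,-\tfrac19,\,0,\,2,\,8\Big\}.
$$

**Theorem 9.** Let $(\alpha_n)_{n\ge1}$ be given by Algorithm 8. Let $T$ be any firmly nonexpansive operator with a fixed point, and let $(x_n)$ be generated by (3). Then:

(i) for every realization, $\sum_n\|Gw_n\|^2\le28d_0^2$, and $(x_n)$ converges weakly to a point of $\operatorname{Fix}T$;

(ii) for every $N=2^j\ge8$,
$$
\mathbb E\|x_N-Tx_N\|^2\le\frac{d_0^2}{N^2}\exp\big(C\sqrt{\ln N}\,\ln\ln N\big);\tag{6}
$$

(iii) almost surely, $N^{1-\varepsilon}\min_{n\le N}\|x_n-Tx_n\|\to0$ for every $\varepsilon>0$.

If a horizon $N\ge4$ is prescribed, then a single epoch of $N-1$ steps also gives (6).

The idea is as follows. While $\alpha_n=-1$, the even and the odd iterates are two independent copies of the classical method. The cycle $(8,0,3,9)$ makes different points of the line advance at different speeds. A slowly spiraling orbit then stretches the line, and the last move of a round cuts across the spiral. If the line is not stretched, then a point with a small residual must be nearby.

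To make this precise, let $m\in\{8,38/5\}$ and $v_m=(m-6)(18-m)$. For a line $X$ with slope $u$ and a point $y$, define
$$
\begin{aligned}
E_m(X,y)&=\|X(m)-y\|^2+v_m\|u\|^2\\
&=\Big(1-\frac m9\Big)\|X(0)-y\|^2+\frac m9\|X(9)-y\|^2+\frac{15m-108}{81}\|X(9)-X(0)\|^2 .
\end{aligned}\tag{7}
$$
The three coefficients in the second line lie in $[1/14,1]$. Put $\mu_8=18$ and $\mu_{38/5}=19$. The next lemma says that one block follows every orbit of $T$ at two different speeds.

**Lemma 10.** There is an integer $P\ge1$ with the following property. Let a block transform the line $X$, with slope $u$, into $X^+$. If $\|Gy\|\le r$, then for $m\in\{8,38/5\}$
$$
E_m(X^+,T^{P+\mu_m}y)\le E_m(X,y)+Cr(\|u\|+r).\tag{8}
$$
If $y\in\operatorname{Fix}T$ and $m=38/5$, then
$$
E_m(X^+,y)+\tfrac1{28}\sum_w\mathcal D(w,y)\le E_m(X,y),\tag{9}
$$
where $w$ runs over the points at which the block evaluates $T$.

**Proof.** Let $P=q^4$, where the integer $q\ge2$ will be fixed at the end. Until then, no constant depends on $q$.

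*Step 1: the first $2P$ moves.* Put $a_i=T^iX(0)$, $b_i=T^iX(9)$ and $y_i=T^iy$. By (5), these moves produce the line $X^\circ$ with $X^\circ(0)=a_P$ and $X^\circ(9)=b_P$. Its slope satisfies $\|u^\circ\|\le\|u\|$. With $\bar y=y_P$, Lemma 1 and (7) give
$$
E_m(X^\circ,\bar y)\le E_m(X,y)-\frac\Gamma{14},\qquad
\Gamma=\sum_{i=0}^{P-1}\big(\mathcal D(a_i,y_i)+\mathcal D(b_i,y_i)+\mathcal D(a_i,b_i)\big).\tag{10}
$$

Let $\zeta=\max\{\|Ga_{P-q}\|,\|Gb_{P-q}\|\}$. For $i\le P-q$, Lemma 1 yields
$$
\|Ga_{P-q}\|^2\le\|Ga_i\|^2\le2r^2+2\mathcal D(a_i,y_i),
$$
and likewise for $b$. Averaging over these indices, of which there are at least $P/2$, gives $\zeta^2\le2r^2+4\Gamma/P$. Define $\eta\ge0$ by
$$
\eta^2=\frac\Gamma q+q^2\zeta^2\le\frac{3\Gamma}q+2q^2r^2 .\tag{11}
$$
Choose $i\in\{P-q,\dots,P-1\}$ with $\mathcal D(a_i,b_i)\le\Gamma/q$, and write $a=a_i$, $b=b_i$. Then
$$
\|Ga\|,\ \|Gb\|,\ \|a-X^\circ(0)\|,\ \|b-X^\circ(9)\|\le\eta,\qquad\mathcal D(a,b)\le\eta^2.\tag{12}
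$$
For $z=a+t(b-a)$ with $0<t<1$, monotonicity gives $\langle Gb-Gz,b-a\rangle\ge0$. Hence
$$
\|Gz-Ga\|^2\le t\langle Gz-Ga,b-a\rangle\le\mathcal D(a,b)\le\eta^2 .
$$
Since $\|X^\circ(9t)-z\|\le\eta$ and $G$ is nonexpansive, we conclude that
$$
\|GX^\circ(s)\|\le3\eta\qquad\forall s\in[0,9].\tag{13}
$$

*Step 2: expansion of the last sixteen moves.* Let $s_0=9,s_1,\dots,s_{16}$ be their nodes. Let $\omega_j$ be the point evaluated in the move to $s_j$, and put $g_j=G\omega_j$. By (5), $\|\omega_j-X^\circ(s_j)\|\le9\sum_{i<j}\|g_i\|$. Together with (13), induction on $j$ gives
$$
\|g_j\|+\|\omega_j-X^\circ(s_j)\|\le C\eta .\tag{14}
$$
Define
$$
c_j=\frac{m-s_{j-1}}{s_j-s_{j-1}},\qquad e_j=\frac{v_m+(m-s_{j-1})(m-s_j)}{s_j-s_{j-1}} .
$$
We have $X^+(m)=X^\circ(m)-\sum_jc_jg_j$, and the slope of $X^+$ is $u^\circ-\sum_jg_j/(s_j-s_{j-1})$. Expanding the first line of (7) and using $X^\circ(m)=X^\circ(s_j)+(m-s_j)u^\circ$, we obtain
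$$
E_m(X^+,\bar y)\le E_m(X^\circ,\bar y)-2\sum_jc_j\langle g_j,X^\circ(s_j)-\bar y\rangle-2\sum_je_j\langle g_j,u^\circ\rangle+C\eta^2.\tag{15}
$$
In each of the four cycles the coefficients are the following.

| move | $9\to8$ | $8\to0$ | $0\to3$ | $3\to9$ |
|---|---|---|---|---|
| $c_j$ for $m=8$ | $1$ | $0$ | $8/3$ | $5/6$ |
| $e_j$ for $m=8$ | $-20$ | $-5/2$ | $20$ | $5/2$ |
| $c_j$ for $m=38/5$ | $7/5$ | $1/20$ | $38/15$ | $23/30$ |
| $e_j$ for $m=38/5$ | $-86/5$ | $-17/10$ | $86/5$ | $17/10$ |

In particular, $c_j\ge0$ and $\sum_{j=1}^{16}c_j=\mu_m$.

*Step 3: the sum with coefficients $e_j$.* Say that $z$ is *attached* to a node $s$ if $\|Gz\|+\|z-X^\circ(s)\|\le C\eta$. By (12) and (14), the points $a$, $b$ and $\omega_j$ are attached to $0$, $9$ and $s_j$, respectively. If $z$ and $z'$ are attached to $s$ and $s'$, then
$$
(s-s')\langle Gz-Gz',u^\circ\rangle=\mathcal D(z,z')+O(\eta^2).\tag{16}
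$$
Fix one cycle, and let $k_s$ be the value of $\langle g_j,u^\circ\rangle$ for its move to the node $s$. Since $\mathcal D\ge0$, relation (16) gives
$$
k_9-k_0\ge-C\eta^2,\qquad k_8\le\langle Gb,u^\circ\rangle+C\eta^2,\qquad k_3\ge\langle Ga,u^\circ\rangle-C\eta^2 .
$$
By (12) and (16), also $\langle Gb-Ga,u^\circ\rangle\le C\eta^2$. Hence $k_3-k_8\ge-C\eta^2$. According to the table, the contribution of the cycle to $\sum_je_j\langle g_j,u^\circ\rangle$ is a positive combination of $k_9-k_0$ and $k_3-k_8$. Therefore
$$
\sum_je_j\langle g_j,u^\circ\rangle\ge-C\eta^2.\tag{17}
$$

*Step 4: the sum with coefficients $c_j$.* Write $\mu=\mu_m$. Each of the points $y'=T^i\bar y$, $0\le i<\mu$, satisfies $\|Gy'\|\le r$ and $\|y'-\bar y\|\le19r$. By (14),
$$
\langle g_j-Gy',X^\circ(s_j)-\bar y\rangle\ge\mathcal D(\omega_j,y')-C(\eta+r)^2 .
$$
The average of the vectors $Gy'$ is $\bar g=(\bar y-T^\mu\bar y)/\mu$, and $\|\bar g\|\le r$. We multiply the last inequality by $c_j\ge0$, sum over $j$ and average over $y'$. This gives
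$$
\sum_jc_j\langle g_j,X^\circ(s_j)-\bar y\rangle\ge\mu\langle\bar g,X^\circ(m)-\bar y\rangle+\Gamma'-Cr\|u\|-C(\eta+r)^2,\tag{18}
$$
where $\Gamma'\ge0$ is the average over $y'$ of $\sum_jc_j\mathcal D(\omega_j,y')$. On the other hand, $T^\mu\bar y=\bar y-\mu\bar g$, so
$$
E_m(X^+,T^\mu\bar y)\le E_m(X^+,\bar y)+2\mu\langle\bar g,X^\circ(m)-\bar y\rangle+C(\eta+r)^2.\tag{19}
$$

When (10), (15), (17), (18) and (19) are combined, the terms containing $\bar g$ cancel. We arrive at
$$
E_m(X^+,T^{P+\mu}y)\le E_m(X,y)-\frac\Gamma{14}-2\Gamma'+C_0\big(\eta^2+r^2+r\|u\|\big),
$$
with $C_0$ independent of $q$. Now fix $q\ge\max\{2,84C_0\}$. By (11), the right-hand side is at most
$$
E_m(X,y)-\frac\Gamma{28}-2\Gamma'+Cr(\|u\|+r).
$$
This proves (8). For (9), take $r=0$ and note that $c_j\ge1/20$ when $m=38/5$. ∎

From now on $P$ is fixed, and $E$ stands for $E_{38/5}$. For a round started at $x$, we denote the slope of $X^l$ by $u_l=u_l(x)$.

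**Lemma 11.** Let $x^+$ be the result of a round of length $l$ started at $x$.

(i) If $\|Gy\|\le r$, then there is $y^+$ with $\|Gy^+\|\le r$ and
$$
\|x^+-y^+\|^2\le\|x-y\|^2-16\|u_l\|^2+Cr\Big(\sum_{j<l}\|u_j\|+(l+1)r\Big).
$$

(ii) If $y\in\operatorname{Fix}T$, then
$$
\|x^+-y\|^2+\tfrac1{28}\sum_w\mathcal D(w,y)\le\|x-y\|^2,
$$
where $w$ runs over the points at which the round evaluates $T$. Moreover, all iterates of the round lie within $C\|x-y\|$ of $y$.

**Proof.** Let $t=38/45$ and $y'=y-tGy$. By Lemma 1, $\|Gy'\|\le r$. We have $X^0(38/5)=x-tGx$ and $u_0=-Gx/9$. Since $t(2-t)>3/4$ and $16<v_{38/5}<81/4$,
$$
E(X^0,y')\le\|x-y\|^2-\tfrac34\mathcal D(x,y)+\tfrac14\|Gx\|^2\le\|x-y\|^2-\tfrac14\mathcal D(x,y)+\tfrac12r^2 .
$$
Let $y''=T^{l(P+19)}y'$, $y^+=Ty''$ and $\omega=X^l(38/5)$. Lemma 1 gives
$$
\|x^+-y^+\|^2\le E(X^l,y'')-16\|u_l\|^2-\mathcal D(\omega,y'').
$$
Statement (i) follows by applying (8) to each block. The inequality in (ii) follows in the same way from (9).

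For $y\in\operatorname{Fix}T$ we also obtain $E(X^j,y)\le\|x-y\|^2$ for all $j\le l$. Each move multiplies $\max_{s\in[0,9]}\|X(s)-y\|$ by at most $10$, and a block has a fixed number of moves. This proves the last assertion. ∎

We measure the distance of $x$ from the points with small residual by
$$
\Psi_p(x)=\inf_{y\in\mathcal H}\big\{\Lambda^{-2p}\|x-y\|^2+\|Gy\|^2\big\}.
$$
The next lemma uses both speeds. It shows that a long round with small slopes ends near such a point.

**Lemma 12.** There is an absolute constant $C_1$ with the following property. Suppose that a round of length $K_p$ satisfies $\sum_{j=0}^l\|u_j\|\le(l+1)\delta$ for all $l\le K_p$. Then its result $x^+$ satisfies
$$
\Psi_p(x^+)\le2C_1^{2p}\Lambda^{2-2p}\delta^2 .
$$

**Proof.** Put $\varrho_i=C_1^i\Lambda\delta$, with $C_1\ge9$. We show that for $i=1,\dots,p$ there is a point $y$ with
$$
E(X^{K_i},y)\le\varrho_i^2,\qquad\|Gy\|\le\varrho_i/\Lambda^i.\tag{20}
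$$
For $i=1$ we have $K_1=0$ and take $y=x$, the starting point of the round. Indeed, $E(X^0,x)\le81\|u_0\|^2$, $\|Gx\|=9\|u_0\|$ and $\|u_0\|\le\delta$.

Assume (20) for some $i<p$. Write $\varrho=\varrho_i$, $r=\varrho/\Lambda^i$ and $k=\Lambda^{i+1}$, so that $K_{i+1}=K_i+k\le2k$. By (7), $E_8\le14E$. For $0\le j\le k$ and both values of $m$, repeated use of (8) gives
$$
E_m\big(X^{K_i+j},T^{j(P+\mu_m)}y\big)\le14\varrho^2+Cr(2k\delta+kr)\le C\varrho^2.\tag{21}
$$
Here we used $rk\delta=\Lambda\delta\varrho\le\varrho^2$ and $kr^2=\Lambda^{1-i}\varrho^2\le\varrho^2$.

Let $\tau=P+18$. By (7) and (21), both $T^{j\tau}y$ and $T^{j\tau+j}y$ lie within $C\varrho$ of $X^{K_i+j}(0)$. Put $z=T^{k(\tau+1)}y$. Applying the nonexpansive operator $T^{k(\tau+1)-j\tau}$ to these two points, we obtain
$$
\|z-T^jz\|\le C\varrho\qquad(j=1,\dots,k).
$$
Lemma 3 provides $z'$ with $\|z-z'\|\le C\varrho$ and $\|Gz'\|\le C\varrho/k$. By (21) with $j=k$,
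$$
E(X^{K_{i+1}},z')\le2E(X^{K_{i+1}},z)+2\|z-z'\|^2\le C\varrho^2 .
$$
None of these constants depends on $C_1$. Hence (20) holds for $i+1$ once $C_1$ is large enough.

Finally, let $y$ satisfy (20) for $i=p$. Then $\|x^+-Ty\|\le\varrho_p$ and $\|GTy\|\le\varrho_p/\Lambda^p$, which proves the claim. ∎

**Lemma 13.** Let $p'>p\ge1$ be integers and $M=\Lambda^{2(p'-p)}$. The result $x^+$ of a stage with parameters $(p,M)$, started at $x$, satisfies
$$
\mathbb E\,\Psi_p(x^+)\le C_2^p\Lambda^4\,\Psi_{p'}(x),
$$
where $C_2\ge1$ is an absolute constant.

**Proof.** Write $K=K_p$ and $H=H_p$. For $\xi\in\mathcal H$ define $\delta(\xi)\ge0$ by
$$
\delta(\xi)^2=\sum_{l=0}^K\frac{\|u_l(\xi)\|^2}{l+1}.
$$
By the Cauchy–Schwarz inequality,
$$
\sum_{j=0}^l\|u_j(\xi)\|\le(l+1)\delta(\xi)\qquad(0\le l\le K).\tag{22}
$$

Fix $y\in\mathcal H$ and let $r=\|Gy\|$. Let $\xi_0=x,\xi_1,\dots,\xi_M$ be the results of successive rounds with independent random lengths. Let $y_0=y,y_1,\dots,y_M$ be the corresponding points from Lemma 11(i). Given the first $i$ rounds, the expectation of $\|u_l(\xi_i)\|^2$ over the next length $l$ is $\delta(\xi_i)^2/H$. By (22), the conditional expectation of $\|\xi_{i+1}-y_{i+1}\|^2-\|\xi_i-y_i\|^2$ is at most
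$$
-\frac{16}H\delta(\xi_i)^2+C(K+1)r\big(\delta(\xi_i)+r\big)\le-\frac1H\delta(\xi_i)^2+CH(K+1)^2r^2 .
$$
We take expectations and sum over $i=0,\dots,M-1$. Since $I$ is uniform and independent of the lengths,
$$
\mathbb E\,\delta(\xi_I)^2\le\frac HM\|x-y\|^2+CH^2\Lambda^{2p}r^2
\le CH^2\Lambda^{2p}\big(\Lambda^{-2p'}\|x-y\|^2+\|Gy\|^2\big).
$$
The last round of the stage starts at $\xi_I$. By (22), Lemma 12 applies to it with $\delta=\delta(\xi_I)$. Taking the infimum over $y$ gives
$$
\mathbb E\Psi_p(x^+)\le CC_1^{2p}\Lambda^2H^2\,\Psi_{p'}(x).
$$
It remains to note that $H\le1+\ln(2\Lambda^p)\le2p\Lambda$. ∎

**Proof of Theorem 9.** (i) The iteration consists of rounds and of plain steps, that is, steps with $\alpha_n=0$ outside the rounds. By Lemma 1, Lemma 11(ii) also holds for a plain step. Hence $(x_n)$ is bounded, and for each $y\in\operatorname{Fix}T$
$$
\sum_n\|Gw_n\|^2\le\sum_n\langle Gw_n,w_n-y\rangle\le28\|x_1-y\|^2.\tag{23}
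$$
In particular, $\|Gx_{n+1}\|\le\|Gw_n\|\to0$. By Lemma 2, every weak sequential cluster point of $(x_n)$ is a fixed point.

Let $y$ and $y'$ be two such cluster points. Subtracting the nonnegative series in (23) for $y$ and $y'$ shows that $\sum_n|\langle Gw_n,y-y'\rangle|<\infty$. By (5), each iterate of a round differs from its starting point by a linear combination of the vectors $Gw_n$ of that round, with coefficients of modulus at most $9$. The same is true for a plain step. Thus $\langle x_n,y-y'\rangle$ is a Cauchy sequence. It follows that $\langle y,y-y'\rangle=\langle y',y-y'\rangle$, so $y=y'$.

(ii) Consider an epoch of $N\ge3$ steps, with starting point $x$ and result $x^+$. Put $d=\operatorname{dist}(x,\operatorname{Fix}T)$. We claim that
$$
\mathbb E\|Gx^+\|^2\le\frac{d^2}{N^2}\exp\big(C\sqrt{\ln N}\,\ln\ln N\big).\tag{24}
$$
For the finitely many exceptional values of $N$, this follows from $\|Gx^+\|\le\|Gx\|\le d$.

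Otherwise put $p_0=\nu$. Then $M_j=\Lambda^{2(p_{j-1}-p_j)}$, $p_h=1$ and $\Psi_\nu(x)\le\Lambda^{-2\nu}d^2$. Since $G$ is nonexpansive, $\|G\xi\|^2\le2\Lambda^2\Psi_1(\xi)$ for every $\xi$. The final plain steps do not increase the residual. Applying Lemma 13 to the $h$ stages, we obtain
$$
\mathbb E\|Gx^+\|^2\le2\Lambda^2\big(C_2^\nu\Lambda^4\big)^h\Lambda^{-2\nu}d^2 .
$$
By the choice of the parameters,
$$
\nu\le\sqrt{\ln N},\qquad\ln\Lambda\le2\sqrt{\ln N},\qquad h\le\ln\ln N,\qquad N\le(4P+32)h\,(2\Lambda)^{\nu+1}.
$$
These inequalities give (24).

By Lemma 11(ii), $d\le d_0$ at the start of each epoch. Conditioning on the earlier epochs, (24) yields (6). It also yields the assertion for a prescribed horizon.

(iii) By (6), the series $\sum_j4^{j(1-\varepsilon)}\|Gx_{2^j}\|^2$ has finite expectation for every $\varepsilon>0$. It therefore converges almost surely, simultaneously for all rational $\varepsilon>0$. For general $N$, use the largest power of two not exceeding $N$. ∎

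**Remark 14.** The exponent in (6) is optimal. Park and Ryu [19] construct, for each $N$, one firmly nonexpansive operator for which $\|Gx_N\|\ge d_0/N$ whenever every iterate lies in $x_1$ plus the span of the residuals evaluated before it. This applies to each realization of (3).

**Remark 15.** Randomness can be replaced by feedback from the step lengths, because each $u_l$ is a known multiple of some difference $x_n-x_{n-1}$. Suppose that a bound $\Psi_{p'}(x)<\varepsilon^2$ is known at the start of a stage. Put $\delta=C'\Lambda^p\varepsilon$, with a large absolute constant $C'$. Interrupt each round at the first $l\le K_p$ with $\|u_l\|>\delta$, and end the stage with the first round of length $K_p$ that is not interrupted.

Choose $y$ with $\|x-y\|\le\Lambda^{p'}\varepsilon$ and $\|Gy\|\le\varepsilon$. By Lemma 11(i) with $r=\varepsilon$, each interrupted round decreases the squared distance to the comparison point by at least $\delta^2$. Hence there are fewer than $M$ interrupted rounds. Lemma 12 then gives $\Psi_p(x^+)<C^p\Lambda^2\varepsilon^2$. Consequently, (6) holds for a deterministic adaptive rule, with $d_0$ replaced by any known strict upper bound for it.

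We do not know whether a deterministic sequence $(\alpha_n)$ that is independent of $T$ can achieve the rate $N^{-1+o(1)}$. We also do not know whether the exponential factor in (6) can be removed.

We can now state the result for Douglas–Rachford splitting.

**Theorem 16** (Accelerated inertial Douglas–Rachford algorithm)**.** Let $A,B$ be maximally monotone with $\operatorname{zer}(A+B)\ne\varnothing$, and let $\gamma>0$. Run (1) with $\lambda_n\equiv1$ and with $(\alpha_n)$ from Algorithm 8. Let $d_0=\operatorname{dist}(x_1,\operatorname{Fix}R_{\gamma A}R_{\gamma B})$. Then:

(i) for every realization, $(x_n)$ converges weakly to some $x\in\operatorname{Fix}R_{\gamma A}R_{\gamma B}$;

(ii) for every realization, $(y_n)$ and $(z_n)$ converge weakly to $J_{\gamma B}x\in\operatorname{zer}(A+B)$;

(iii) $\gamma^{-1}(y_n-z_n)\in Az_n+By_n$ for all $n$, and for $N=2^j\ge8$
$$
\mathbb E\|y_N-z_N\|^2\le\frac{d_0^2}{N^2}\exp\big(C\sqrt{\ln N}\,\ln\ln N\big).
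$$

**Proof.** The operator $T=\frac12(\mathrm{Id}+R_{\gamma A}R_{\gamma B})$ is firmly nonexpansive and has a fixed point [4, Proposition 25.1]. Moreover, $Gw_n=y_n-z_n$. Statement (i) is Theorem 9(i). Since $Gw_n\to0$, we have $w_n=x_{n+1}+Gw_n\rightharpoonup x$, and (ii) follows from Lemma 2.

The inclusion in (iii) is the sum of $w_n-y_n\in\gamma By_n$ and $2y_n-w_n-z_n\in\gamma Az_n$, divided by $\gamma$. Every epoch begins with $\alpha_n=0$, so $w_N=x_N$ for $N=2^j$. The estimate is therefore (6). ∎

**Remark 17.** For $B=0$, scheme (1) with $\lambda_n\equiv1$ is the inertial proximal point algorithm of [2] with a constant proximal parameter. Its worst-case residual is thus of order at least $N^{-1/2}$ for every nonnegative sequence $(\alpha_n)$, and of order $N^{-1+o(1)}$ for the sequence of Algorithm 8.

## 4 Inclusions with linearly composed and parallel-sum type operators

Theorem 16 changes nothing but the inertial parameters. It therefore applies to any method obtained from (1) by a change of space or metric. We record this for the primal-dual algorithm of [6].

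**Problem 18.** Let $A$ be maximally monotone on $\mathcal H$ and let $z\in\mathcal H$. For $i=1,\dots,k$, let $B_i,D_i$ be maximally monotone on a Hilbert space $\mathcal G_i$, let $r_i\in\mathcal G_i$, and let $L_i:\mathcal H\to\mathcal G_i$ be bounded, linear and nonzero. Write $B_i\,\square\,D_i=(B_i^{-1}+D_i^{-1})^{-1}$. Find $(x,v_1,\dots,v_k)$ such that
$$
z-\sum_{i=1}^kL_i^*v_i\in Ax,\qquad v_i\in(B_i\,\square\,D_i)(L_ix-r_i)\quad(i=1,\dots,k).
$$

Choose $\tau,\sigma_i>0$ with $\tau\sum_i\sigma_i\|L_i\|^2<4$. On $\mathcal K=\mathcal H\times\mathcal G_1\times\dots\times\mathcal G_k$ define
$$
\begin{aligned}
\mathbf M(x,v)&=\big(Ax-z,\ (r_i+B_i^{-1}v_i)_i\big),&
\mathbf S(x,v)&=\Big(\sum_iL_i^*v_i,\ (-L_ix)_i\Big),\\
\mathbf Q(x,v)&=\big(0,\ (D_i^{-1}v_i)_i\big),&
\mathbf V(x,v)&=\Big(\frac x\tau-\frac12\sum_iL_i^*v_i,\ \big(\tfrac{v_i}{\sigma_i}-\tfrac12L_ix\big)_i\Big).
\end{aligned}
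$$
We use the following facts from [6, Section 3].

- The solutions of Problem 18 are the zeros of $\mathbf M+\mathbf S+\mathbf Q$.
- The operator $\mathbf V$ is self-adjoint and strongly positive. It defines an equivalent norm $\|\cdot\|_{\mathbf V}$ on $\mathcal K$.
- The operators $\mathbf B=\mathbf V^{-1}(\frac12\mathbf S+\mathbf M)$ and $\mathbf A=\mathbf V^{-1}(\frac12\mathbf S+\mathbf Q)$ are maximally monotone for the corresponding inner product.
- One step of (1) for $\mathbf A,\mathbf B$ with $\gamma=1$ requires only products with $L_i$ and $L_i^*$ and one evaluation of each of $J_{\tau A}$, $J_{\sigma_iB_i^{-1}}$ and $J_{\sigma_iD_i^{-1}}$.

None of these facts depends on the values of $\alpha_n$.

**Theorem 19.** Suppose that Problem 18 has a solution. Let $(\mathbf x_n,\mathbf y_n,\mathbf z_n)$ be generated by (1) for $\mathbf A,\mathbf B$, with $\gamma=1$, $\lambda_n\equiv1$ and $(\alpha_n)$ from Algorithm 8. Then:

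(i) for every realization, $(\mathbf y_n)$ and $(\mathbf z_n)$ converge weakly to the same solution of Problem 18;

(ii) $\mathbf V(\mathbf y_n-\mathbf z_n)\in(\frac12\mathbf S+\mathbf M)\mathbf y_n+(\frac12\mathbf S+\mathbf Q)\mathbf z_n$ for all $n$, and for $N=2^j\ge8$
$$
\mathbb E\|\mathbf y_N-\mathbf z_N\|_{\mathbf V}^2\le\frac{\operatorname{dist}_{\mathbf V}(\mathbf x_1,\operatorname{Fix}R_{\mathbf A}R_{\mathbf B})^2}{N^2}\exp\big(C\sqrt{\ln N}\,\ln\ln N\big).
$$

**Proof.** Apply Theorem 16 in $(\mathcal K,\|\cdot\|_{\mathbf V})$, where $\operatorname{zer}(\mathbf A+\mathbf B)=\operatorname{zer}(\mathbf M+\mathbf S+\mathbf Q)$. Equivalent norms have the same weakly convergent sequences. ∎

**Remark 20.** Let $A=\partial f$, $B_i=\partial g_i$ and $D_i=\partial l_i$ for proper, convex and lower semicontinuous functions. Then all resolvents are proximal mappings. Under the hypothesis of Theorem 19, the limit solves
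$$
\min_x\Big\{f(x)+\sum_i(g_i\,\square\,l_i)(L_ix-r_i)-\langle x,z\rangle\Big\}
$$
together with its conjugate dual [6, Section 4]. No smoothness or strong convexity is needed for the rate. The examples of Section 2 are convex feasibility problems, so negative inertial parameters are necessary for accelerating (1) even within convex optimization.
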